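\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\spec{\mathfrak{S}(G,v)}
\def\dc{\delta^c}
\def\eps{\varepsilon}

\title[Missing lengths of properly colored cycles]{Missing lengths of properly colored cycles in complete bipartite graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
A cycle in an edge-colored graph is proper if its consecutive edges differ in
color. For an edge-colored $G=K_{n,n}$ and a vertex $v$, put
\begin{displaymath}
    \spec=\{\ell\in\{4,6,\dots,2n\}\;|\;\text{no proper $\ell$-cycle contains $v$}\}.
\end{displaymath}
Suppose that every vertex sees at least $\delta$ colors. Which lengths can be
missing? Fujita, Li and Zhang conjectured that none can when $\delta\ge n/2+1$.
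This was known for $\delta\ge(2/3+\eps)n$. We settle the question for all large
$n$:

If $\delta\ge(n+3)/2$ then $\spec$ is empty, so the conjecture is true for odd
$n$. If $n$ is even and $\delta=n/2+1$ then
$\spec\subseteq\{6,10,\dots,2n-2\}$, and equality is possible, so the conjecture
is false for even $n$. In particular, $\delta\ge n/2+1$ forces a proper Hamilton
cycle. Neither bound on $\delta$ can be lowered, for any large $n$.
\end{abstract}

\maketitle

\section{Introduction}

Let $G$ be an edge-colored graph. A path or a cycle of $G$ is \emph{proper} if no
two of its consecutive edges have the same color. Write $\dc(G)$ for the least
number of colors seen at a vertex. For $G=K_{n,n}$ and a vertex $v$, define, by
analogy with the spectrum of \cite{BPV},
\begin{displaymath}
    \spec=\{\ell\in\{4,6,\dots,2n\}\;|\;\text{no proper $\ell$-cycle contains $v$}\}.
\end{displaymath}

Fujita and Magnant \cite{FM} conjectured that every vertex of an edge-colored
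$K_n$ with $\dc\ge(n+1)/2$ lies on proper cycles of all lengths. See
\cite{CL,Li,Lo} for work on their problem, and \cite{BDGL} for asymptotic results
on proper Hamilton cycles in other dense graphs. The bipartite counterpart is due
to Fujita, Li and Zhang \cite{FLZ}. They conjectured that if
$\dc(K_{m,n})\ge(m+n)/4+1$ then every vertex lies on proper cycles of all even
lengths from $4$ to $2\min\{m,n\}$.

For $m=n$ this leads to the question \emph{``How many colors at each vertex force
$\spec$ to be empty?''} The closest earlier results are:
\begin{enumerate}
\item[(i)] If $\dc(G)\ge n/2+1$ then $4\notin\spec$, by \cite{FLZ}.
\item[(ii)] If $\eps>0$ is fixed, $n$ is large and $\dc(G)\ge(2/3+\eps)n$ then
$\spec=\emptyset$, by Guo, Huang, Yuan, Ng and Cheng \cite{GHYNC}.
\end{enumerate}

Our first example comes from the study of rainbow cycles. Alexeev \cite{A} found a
coloring of an infinite complete graph that misses the rainbow lengths $6$, $10$,
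$14$, $\dots$, and Vojt\v{e}chovsk\'y \cite{V} proved that the period of the
missing lengths always divides $4$. The bipartite part of Alexeev's coloring
turns out to refute the conjecture.

\begin{proposition}\label{Pr:Four}
For every even $n\ge4$ there is $G=K_{n,n}$ with $\dc(G)=n/2+1$ in which the
length of every proper cycle is divisible by $4$.
\end{proposition}
\begin{proof}
Take the odd and the even elements of $\{1,\dots,2n\}$ as the two sides. When
$y-x\equiv1\pmod 4$, direct the edge from $x$ to $y$ and give it the color $x$.
Every vertex sees its own color and $n/2$ others. A proper cycle has at most one
edge directed away from each vertex, and it has as many edges as vertices. It is
therefore directed, and its length is divisible by $4$.
\end{proof}

With fewer colors, Hamilton cycles can disappear too. The next construction is a
bipartite version of one in \cite{Lo}.

\begin{proposition}\label{Pr:Space}
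For every $n\ge3$ there is $G=K_{n,n}$ with $\dc(G)=\lceil n/2\rceil$ and no
proper Hamilton cycle.
\end{proposition}
\begin{proof}
Let $X$ contain $r=\lceil n/2\rceil-1$ vertices from each side, and let $Y$ be
the set of the remaining vertices. Use one color for all edges inside $Y$, a new
color for each edge inside $X$, and, for each $x\in X$, a new color for all edges
from $x$ to $Y$. Every vertex sees $r+1$ colors. In a proper Hamilton cycle each
vertex of $Y$ has a neighbor in $X$, and each vertex of $X$ has at most one
neighbor in $Y$. This is impossible since $|X|<|Y|$.
\end{proof}

We show in Theorem \ref{Th:Main} that both examples are extremal when $n$ is
large.

\section{The notation and technique}

From now on $G=K_{n,n}$ has sides $A$, $B$, and $\dc(G)\ge n/2+1$. We write
$\gamma(x,y)$ for the color of the edge $(x,y)$. At any vertex,
\begin{equation}\label{Eq:Half}
    \text{each color occurs at most $n-\dc(G)+1\le n/2$ times.}
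\end{equation}
The number of edges between disjoint sets $S$, $S'$ is $e(S,S')$. By $a\ll b$ we
mean that the positive constant $a$ is sufficiently small in terms of $b$.

The plan resembles that of \cite{V}. There, the absence of a cycle forces the
colors of chords to follow an orientation, one argument then gives period $4$,
and a second one supplies the other even residue class. We also obtain an
orientation from the absence of a cycle, prove that lengths come in steps of $4$,
and spend one additional color on the second residue class. Proper cycles are not
governed by the monoid of \cite{BPV,V}, so the steps of $4$ must be produced
differently. We add vertices to make short cycles, and we discard vertices to
make long ones.

Apart from network flows and Hoeffding's inequalities, we use two theorems.

\begin{theorem}[K\"uhn, Osthus, Treglown \cite{KOT}]\label{Th:KOT}
Let $1/m\ll\nu\le\tau\ll\alpha<1$. Let $D$ be a digraph on $m$ vertices with all
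in- and outdegrees at least $\alpha m$. Suppose that whenever
$\tau m<|S|<(1-\tau)m$, at least $|S|+\nu m$ vertices have at least $\nu m$
inneighbors in $S$. Then $D$ has a Hamilton cycle.
\end{theorem}

\begin{theorem}[Frieze, Kannan \cite{FK}]\label{Th:FK}
For every $\omega>0$ there is $k$ such that every graph on $N$ vertices has a
partition into at most $k$ classes $C_i$, and numbers $d_{ij}\in[0,1]$, with
\begin{displaymath}
    \Bigl|e(S,S')-\sum_{i,j}d_{ij}|S\cap C_i||S'\cap C_j|\Bigr|\le\omega N^2
\end{displaymath}
for all disjoint vertex sets $S$, $S'$.
\end{theorem}

\section{The short case}

Fix constants
\begin{displaymath}
    1/n\ll\eta\ll1/K\ll\beta\ll\lambda\ll\zeta\ll\mu\ll\eps\ll1.
\end{displaymath}
In this section $v\in A$, and $\ell$ is even with $4\le\ell\le\eta n$. The first
lemma is the result (i) of \cite{FLZ}, whose proof we include.

\begin{lemma}\label{Lm:4}
We have $4\notin\spec$.
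\end{lemma}
\begin{proof}
By \eqref{Eq:Half}, for each $p\in B$ at least $n/2$ vertices
$q\in A\setminus\{v\}$ satisfy $\gamma(q,p)\ne\gamma(v,p)$. Hence some $q$
satisfies this for more than $n/2$ vertices $p$. By \eqref{Eq:Half}, neither
$\gamma(v,\cdot)$ nor $\gamma(q,\cdot)$ is constant on these vertices, so there
are two of them, $p$ and $p'$, on which both functions differ. The cycle
$v,p,q,p'$ is proper.
\end{proof}

An edge is \emph{rare} at its end $u$ if its color occurs at most $K$ times at
$u$, and \emph{heavy} at $u$ otherwise. It is \emph{free} if it is rare at both
ends. Fewer than $n/K$ colors are heavy at $u$, so
\begin{equation}\label{Eq:Rare}
    \text{at least $n/2-n/K$ edges are rare at $u$, and at most $n/2+n/K$ are heavy.}
\end{equation}

\begin{lemma}\label{Lm:Free}
If $G$ has at least $\lambda n^2$ free edges then $\ell\notin\spec$.
\end{lemma}
\begin{proof}
By Lemma \ref{Lm:4} we can take $\ell\ge6$. Call a walk $v=x_0,x_1,\dots,x_j$
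\emph{good} if every edge $(x_i,x_{i+1})$ is rare at $x_i$. Let $P$ consist of
$\lceil n/2-n/K\rceil$ vertices $p$ with $(v,p)$ rare at $v$. Let $Q$ be the set
of vertices joined to $P$ by at least $\beta n$ edges that are rare at their end
in $P$. Define $P'$ from $Q$ in the same way.

We claim that one of $P$, $Q$, $P'$ meets at least $\beta n^2$ free edges.
Suppose not. By \eqref{Eq:Rare}, at least $(1/4-O(\beta))n^2$ edges between $P$
and $Q$ are rare in $P$ and heavy in $Q$. At least $|Q|n/2-O(\beta)n^2$ edges are
rare at an end in $Q$, and $|P||Q|\le|Q|n/2$. So at least $(1/4-O(\beta))n^2$ of
these edges go to $B\setminus P$. All but $2\beta n^2$ of them end in $P'$ and are
heavy there. By \eqref{Eq:Rare}, $|P'\setminus P|\ge(1/2-O(\beta))n$. Thus
$P\cup P'$ misses only $O(\beta)n$ vertices of $B$, and $G$ has $O(\beta)n^2$ free
edges, a contradiction.

The free edges meeting the set given by the claim contain a subgraph of minimum
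degree at least $\beta n/2$. A vertex of $P$, $Q$, $P'$ is the end of at least
$(\beta n)^{j-1}$ good walks of length $j=1$, $2$, $3$, respectively. Continuing
inside the subgraph, we get at least $(\beta n/2)^5$ good walks of length $5$
whose last edge is free. Close each of them by the edge $(x_5,v)$. Every vertex
of the closed walk is on an edge of the walk that is rare at it. So only
$O(Kn^4)$ of these walks repeat a vertex or have two consecutive edges of the
same color. We obtain a proper $6$-cycle through $v$.

Call an edge $(x,y)$ of a cycle \emph{loose} if the other cycle edge at $x$ is
rare at $x$, and likewise for $y$. In our $6$-cycle, $(v,x_5)$ is loose. Suppose
that a proper cycle of length less than $\eta n$ has a loose edge $(x,y)$ with
$x\in A$. Replace this edge by a path $x,b,a,y$, where $(a,b)$ is free. At most
$\eta n^2$ choices of $(a,b)$ meet the cycle. At each of $x$, $b$, $a$, $y$, at
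most $Kn$ choices repeat a color. Hence some choice gives a proper cycle, longer
by $2$, in which $(x,b)$ is loose. Induction finishes the proof.
\end{proof}

In Lemmas \ref{Lm:Structure}--\ref{Lm:Periodic}, assume that $\ell\ge6$ and that
$G$ has fewer than $\lambda n^2$ free edges. Draw an \emph{arc} $u\to w$ when
$(u,w)$ is heavy at $u$ and rare at $w$. Directed paths are proper.

\begin{lemma}\label{Lm:Structure}
There is a set $T$ of all but at most $\eps n$ vertices, with $v\notin T$, in
which all in- and outdegrees are at least $(1/2-\eps)n$, and for which one of the
following holds.
\begin{enumerate}
\item[(a)] The two bounds above hold with $\zeta$ in place of $\eps$. For any
$S$, $R\subseteq T\cap B$ of size at least $(1/2-\zeta)n$, there are at least
$\mu n^3$ paths $s\to m\to p$ in $T$ with $s\in S$, $p\in R$.
\item[(b)] $T$ has a partition into $V_0$, $V_2\subseteq A$ and $V_1$,
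$V_3\subseteq B$, each of size $(1/2\pm\eps)n$. Every vertex of $V_i$ sends arcs
to all but $\eps n$ vertices of $V_{i+1}$, and receives arcs from all but $\eps n$
vertices of $V_{i-1}$, with indices modulo $4$.
\end{enumerate}
\end{lemma}
\begin{proof}
By \eqref{Eq:Rare} there are $(1-O(\lambda))n^2$ arcs, and no outdegree exceeds
$n/2+n/K$. Every edge that is rare at $u$ is free or is an arc into $u$.
Therefore all but $O(\sqrt\lambda)n$ vertices have in- and outdegree at least
$(1/2-O(\sqrt\lambda))n$. Let $T$ consist of these vertices, except $v$. The first
sentence of (a) holds.

Suppose that the second sentence fails for $S$, $R$. We can assume that both have
size $\lceil(1/2-\zeta)n\rceil$. Put $\kappa=\mu^{1/3}$. Let $M$ be the set of
vertices of $T\cap A$ with at least $\kappa n$ arcs from $S$, and $M'$ the set of
those with at least $\kappa n$ arcs to $R$. Then $|M\cap M'|\le\kappa n$. At least
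$(1/4-O(\kappa))n^2$ arcs go from $S$ to $M$, and the same is true from $M'$ to
$R$. So $M$, $M'$ have size at least $(1/2-O(\kappa))n$, and hence at most
$(1/2+O(\kappa))n$.

Let $V_1=S$, $V_2=M$, $V_3=(T\cap B)\setminus S$, $V_0=(T\cap A)\setminus M$. All
but $O(\kappa)n^2$ edges between $V_1$ and $V_2$ are arcs into $V_2$. The
outdegrees in $V_2$ force the same statement for $V_2$, $V_3$. It then follows for
$V_3$, $V_0$ and for $V_0$, $V_1$. After removing from $T$ the $O(\sqrt\kappa)n$
vertices that are on more than $\sqrt\kappa\,n$ exceptional edges, we have (b).
\end{proof}

From now on only arcs inside $T$ are considered. An edge $(w,t)$ with $t\in T$
\emph{enters} $t$ if at least $n/5$ arcs leaving $t$ have a color other than
$\gamma(w,t)$. Here $w$ need not be in $T$. Every arc enters its head. A proper
path on fewer than $\ell$ vertices whose last edge enters its last vertex can be
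extended by an arc in at least $n/5-\ell$ ways.

If $(w,t)$ does not enter $t$, then more than $0.29n$ arcs leaving $t$ have the
color $\gamma(w,t)$. The outdegree of $t$ is at most $(1/2+\eps)n$, and every
vertex receives at most $K$ arcs of one color. This gives two facts.
\begin{enumerate}
\item[(E1)] The edges at $t$ that do not enter $t$ all have the same color. In
particular, at least $\dc(G)-1$ edges enter $t$.
\item[(E2)] For every $w$, at most $4K$ edges $(w,t)$ of a given color fail to
enter their end $t\in T$.
\end{enumerate}
Call a vertex $w$ \emph{active} if some edge $(w,t)$ enters $t$. All vertices of
$T$ are active.

\begin{lemma}\label{Lm:Inactive}
If $v$ is not active then $\ell\notin\spec$.
\end{lemma}
\begin{proof}
We first find a \emph{root}: a proper path $s,w,s'$ or $s,w,w',s'$ whose end
edges enter $s$ and $s'$. Suppose there is none. Let $Y$ be the set of active
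vertices, and let $z$ be the number of other vertices, so that
$1\le z\le\eps n$.

Since there is no root on three vertices, for each $w\in Y$ all edges $(w,t)$
that enter $t$ have one color $\varphi(w)$. Since there is no root on four
vertices, every edge $(w,w')$ inside $Y$ has color $\varphi(w)$ or $\varphi(w')$.
For $t\in T$, all arcs leaving $t$ have color $\varphi(t)$. An edge from $t$ to an
inactive vertex does not enter $t$, so it has color $\varphi(t)$ as well.

Count the pairs $(w,e)$, where $w\in Y$ and $e$ is an edge at $w$ of color other
than $\varphi(w)$. By \eqref{Eq:Half} there are at least $(2n-z)n/2$. An edge
inside $Y$ is counted at most once, and an edge leaving $Y$ is counted only if
$w\notin T$. Hence
\begin{displaymath}
    (2n-z)n/2\le(n-z/2)^2+\eps nz.
\end{displaymath}
This says $n/2\le z/4+\eps n$, which is false.

So there is a root. Its vertices are active, so it avoids $v$. Extend it by arcs
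to a proper path on $\ell-1$ vertices with both ends in $B$. As $\ell\ge6$, this
is possible and at least one arc is added. By (E2), the last arc can be chosen so
that $v$ is joined to the two ends by different colors. The end edges of the path
enter the ends, while the edges from $v$ do not. Adding $v$ therefore gives a
proper cycle.
\end{proof}

\begin{lemma}\label{Lm:Aperiodic}
If $v$ is active and (a) holds then $\ell\notin\spec$.
\end{lemma}
\begin{proof}
Let $(v,y)$ enter $y$. Extend this edge by $\ell-5$ arcs to a proper path ending
at $q\in T\cap A$. Let $S$ be the set of outneighbors of $q$, and let $R$ be the
set of $p\in T\cap B$ with $\gamma(v,p)\ne\gamma(v,y)$. Both have size at least
$(1/2-\zeta)n$. Of the $\mu n^3$ paths $s\to m\to p$ given by (a), at most
$3\eta n^3$ meet our path, and at most $Kn^2$ have $\gamma(m,p)=\gamma(p,v)$. Any
other one completes a proper $\ell$-cycle.
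\end{proof}

\begin{lemma}\label{Lm:Periodic}
Let $v$ be active, and let (b) hold. If $4$ divides $\ell$, or if
$\dc(G)\ge(n+3)/2$, then $\ell\notin\spec$.
\end{lemma}
\begin{proof}
Consider a proper path with at most four edges that starts at $p\in V_i$ and
whose last edge enters $s\in V_j$. We claim that it can be closed to a proper
cycle by a directed path from $s$ to $p$ of any length $L\equiv i-j\pmod4$ with
$2\le L\le\eta n$. Choose the vertices in successive classes. At most $3\eps n$
arcs leaving a vertex miss the next class, so there are at least $n/6$ choices at
each step. The last inner vertex must also send an arc to $p$, in a color other
than that of the first edge of the given path. This excludes at most $\eps n+K$
choices, and the claim follows.

Let $(v,y)$ enter $y$. Shifting the indices by $2$ if necessary, assume that
$y\in V_1$, and put $\alpha=\gamma(v,y)$.

[Lengths divisible by $4$.] If $\gamma(v,p)\ne\alpha$ for some $p\in V_3$, close
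the path $p,v,y$ with $L=\ell-2$. Otherwise, by (E2), some edge $(v,y')$ enters
$y'\in V_3$. Since $v$ sees more than $n/2$ colors, there is $p\in V_1$ with
$\gamma(v,p)\ne\alpha$. Close $p,v,y'$ with $L=\ell-2$.

[Lengths congruent to $2$ modulo $4$.] Suppose there are $p$, $y'$ in the same
class such that $(v,y')$ enters $y'$ and $\gamma(v,p)\ne\gamma(v,y')$. Then close
$p,v,y'$ with $L=\ell-2$. Otherwise all edges from $v$ to $V_1$ have color
$\alpha$. Then $v$ sees at least two colors on $V_3$, so no edge from $v$ enters a
vertex of $V_3$.

Choose $s\in V_1$, and $s'\in V_3$ with $\gamma(v,s')\ne\alpha$. By (E1), each of
$s$, $s'$ is entered by at least $(n+1)/2$ edges (this is where
$\dc(G)\ge(n+3)/2$ is needed). So there is $w\in A$ such that $(w,s)$ enters $s$
and $(w,s')$ enters $s'$. Note that $w\ne v$. The vertex $w$ sees at least three
colors on $V_1$ or on $V_3$.

In the first case, pick $p\in V_1$ with
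$\gamma(w,p)\notin\{\alpha,\gamma(w,s)\}$, and take the path $s',v,p,w,s$. In the
second case, pick $p\in V_3$ with $\gamma(w,p)\ne\gamma(w,s')$, and take the path
$p,w,s',v,y$. The latter is proper at $s'$ because $(w,s')$ enters $s'$ and
$(v,s')$ does not. Either path starts in $V_3$ and ends by entering a vertex of
$V_1$. Close it with $L=\ell-4$.
\end{proof}

The lemmas of this section together prove:

\begin{theorem}\label{Th:Short}
There is $\eta>0$ such that the following holds for large $n$. Let
$\dc(G)\ge n/2+1$, and let $\ell$ be even with $4\le\ell\le\eta n$. If $4$ divides
$\ell$, or if $\dc(G)\ge(n+3)/2$, then $\ell\notin\spec$ for every $v$.
\end{theorem}

\section{The long case}

We turn $G$ into a regular auxiliary graph, split it into expanders, balance
them, and merge cycles one expander at a time. This way of treating dense regular
graphs is modeled on \cite{KLOS}. Constants and letters from Section 3 are not
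carried over.

A bipartite graph with sides $U$, $W$ and $N$ vertices is a
\emph{$(\nu,\tau,\alpha)$-expander} if all degrees are at least $\alpha N$, and
$e(S,S')\ge\nu N^2$ whenever $S\subseteq U$, $S'\subseteq W$ satisfy
\begin{displaymath}
    |S|,\,|S'|\ge\tau N,\qquad|S|+|S'|\ge(1/2-\nu)N.
\end{displaymath}

\begin{lemma}\label{Lm:Sample}
Let $1/N\ll\xi\ll\nu,\tau,\alpha,\theta_0$. Every $(\nu,\tau,\alpha)$-expander $H$
on $N$ vertices has a family $\mathcal F$ of at most $2N$ vertex sets with the
following property. If $\theta_0\le\theta\le1$ and
$|X\cap F|=\theta|F|\pm\xi N$ for all $F\in\mathcal F$, then $H[X]$ is a
$(\nu/2,2\tau,\alpha/2)$-expander.
\end{lemma}
\begin{proof}
Apply Theorem \ref{Th:FK} with $\omega=\nu\theta_0^2/8$, and split every class
between the two sides, keeping the numbers $d_{ij}$. Let $\mathcal F$ consist of
the classes, all neighborhoods, and $V(H)$. The degree condition for $H[X]$ is
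clear.

Let $S$, $S'\subseteq X$ satisfy the size conditions for $H[X]$. Choose a set
$\tilde S$ that meets each class $C$ in $|S\cap C|/\theta+O(\xi)N$ vertices and
lies on the side of $S$. Choose $\tilde S'$ similarly. These two sets satisfy the
size conditions for $H$. Two applications of Theorem \ref{Th:FK} give
\begin{displaymath}
    e(S,S')\ge\theta^2e(\tilde S,\tilde S')-(2\omega+O(\xi))N^2\ge(\nu/2)|X|^2.\qedhere
\end{displaymath}
\end{proof}

\begin{lemma}\label{Lm:Merge}
Let $1/N\ll\nu\le\tau\ll1$. Let $H$ be a $(\nu,2\tau,1/80)$-expander on $N$
vertices with sides of equal size, and let $L$ be any partition of $V(H)$ into
pairs. Then some perfect matching of $H$ forms a single cycle together with $L$.
\end{lemma}
\begin{proof}
First suppose that every pair of $L$ meets both sides. In this case we only
assume that $H$ is a $(\nu/2,4\tau,1/160)$-expander. Define a digraph on the
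$m=N/2$ pairs, with an arc from one pair to another when the $U$-vertex of the
first is adjacent to the $W$-vertex of the second. Its in- and outdegrees are at
least $m/100$.

Let $S\subseteq U$ with $12\tau m<|S|<(1-12\tau)m$, and let $S'$ be the set of
vertices of $W$ with at most $\nu m$ neighbors in $S$. Then
$e(S,S')<(\nu/2)N^2$, so $|S'|<8\tau m$ or $|S|+|S'|<(1-\nu)m$. In both cases
$|W\setminus S'|\ge|S|+\nu m$. Theorem \ref{Th:KOT}, with $\nu/2$ and $12\tau$,
gives a Hamilton cycle of the digraph, and hence the matching.

Now suppose that $r\ge1$ pairs lie inside $U$. Then $r$ pairs lie inside $W$.
Form a random set $X$, treating the pairs independently. From a pair inside one
side, take one of its two vertices. From any other pair, take both vertices with
probability $1/2$, and neither otherwise. Let $X'$ be the complement of $X$. Both
$H[X]$ and $H[X']$ have equal sides. By Hoeffding's inequality and Lemma
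\ref{Lm:Sample}, we can choose $X$ so that both are
$(\nu/2,4\tau,1/160)$-expanders.

The set $X$ has $r$ vertices on each side whose partners lie in $X'$. Join them
across the sides into $r$ temporary pairs, and apply the first case to $H[X]$.
After the temporary pairs are deleted, the cycle falls into $r$ paths, each with
one end on each side. Together with $L$, these paths cover $X$ and pair up the
vertices of $X'$ across the sides. Apply the first case to $H[X']$.
\end{proof}

Let $d=\lfloor n/2\rfloor$. If $n$ is odd, discard a perfect matching of $G$. For
either parity, every vertex now has $2d$ edges, in at least $d+1$ colors.

\begin{lemma}\label{Lm:Ports}
The edges at any vertex can be split into two sets of size $d$ with no color in
common.
\end{lemma}
\begin{proof}
Among the sizes of any $d$ color classes, some nonempty subfamily has a sum
divisible by $d$. Another class exists, so the sum is less than $2d$. Hence it
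equals $d$.
\end{proof}

Replace every vertex by two \emph{ports}, one carrying each set of Lemma
\ref{Lm:Ports}. The result is a $d$-regular bipartite graph $\Pi$ with $2n$ ports
on each side. We identify its edges with the corresponding edges of $G$. A cycle
of $G$ that uses both ports at each of its vertices is proper.

Fix $\eta>0$, let $\tau$ be small enough for Lemma \ref{Lm:Merge}, and take
\begin{displaymath}
    1/n\ll\rho_1\ll\rho_2\ll\rho_3\ll\rho_4\ll\rho_5\ll\tau,\eta.
\end{displaymath}
Given a partition of the ports, an edge is \emph{crossing} if its ends lie in
different parts.

\begin{lemma}\label{Lm:Parts}
There is a partition of the ports into parts $P_1,\dots,P_t$ with $t\le4$, each
of size at least $0.9n$, such that for $\rho=\rho_t$ and $\nu=\rho_{t+1}/100$:
\begin{enumerate}
\item[(i)] at most $\rho n^2$ edges are crossing,
\item[(ii)] every port has at least $d/4$ neighbors in its own part,
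\item[(iii)] every $\Pi[P_i]$ is a $(\nu,\tau,1/40)$-expander.
\end{enumerate}
\end{lemma}
\begin{proof}
Since $\Pi$ is bipartite, the number of edges leaving a set $X$ of ports is at
least
\begin{equation}\label{Eq:Boundary}
    |X|(d-|X|/2).
\end{equation}
Let $t\le5$ be the largest number for which there is a partition into $t$ parts
of size at least $n/2$ with at most $\rho_tn^2$ crossing edges. Take such a
partition with the fewest crossing edges. By \eqref{Eq:Boundary}, each part has at
least $2d-4\rho n\ge0.9n$ ports, so $t\le4$. Moving one port cannot decrease the
number of crossing edges, which gives (ii) and the degree condition in (iii).

Consider a part with sides $U$, $W$ and $N\le4n$ ports. Any split of it into two
sets of size at least $\tau N$ cuts at least $\rho_{t+1}n^2/2=50\nu n^2$ edges.
This follows from the choice of $t$ if both sets have size at least $n/2$, and
from \eqref{Eq:Boundary} and (i) otherwise.

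By regularity and (i), the sizes of $U$ and $W$ differ by at most $3\rho n$. Let
$S\subseteq U$, $S'\subseteq W$ satisfy the size conditions for an expander. Then
$|W\setminus S'|-|S|\le\nu N+2\rho n$. Counting edges at $S$ and at
$W\setminus S'$, we get
\begin{displaymath}
    e(U\setminus S,W\setminus S')\le e(S,S')+d(|W\setminus S'|-|S|)+\rho n^2\le e(S,S')+3\nu n^2.
\end{displaymath}
So the split of the part into $S\cup(W\setminus S')$ and its complement cuts at
most $2e(S,S')+3\nu n^2$ edges. Therefore $e(S,S')\ge23\nu n^2\ge\nu N^2$.
\end{proof}

Let $U_i$, $W_i$ be the sets of ports in $P_i$ that come from $A$, $B$,
respectively, and put $b_i=|U_i|-|W_i|$.

\begin{lemma}\label{Lm:Balance}
There is a matching $M$ of $\Pi$, with at most $42\rho n$ edges, that is a forest
in $G$ and whose uncovered ports are equally many in $U_i$ and $W_i$, for every
$i$.
\end{lemma}
\begin{proof}
For $I\subseteq\{1,\dots,t\}$ let $b(I)=\sum_{i\in I}b_i$, and let $E(I)$ be the
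set of edges from $\bigcup_{i\in I}U_i$ to $\bigcup_{j\notin I}W_j$. By
regularity $|E(I)|\ge d\,b(I)$, so $b(I)\le3\rho n$. At most $14$ sets $I$ have
$b(I)>0$. For each of them we choose a matching of $\Pi$ of size $b(I)$ inside
$E(I)$, so that the union $E^*$ of these matchings is a forest in $G$.

Call a port an \emph{$I$-hub} if it lies on at least $n/1000$ edges of $E(I)$.
First treat the sets $I$ with fewer than $b(I)$ hubs, in increasing order of
$b(I)$. By Lemma \ref{Lm:Parts}(ii), at least $d\,b(I)/4$ edges of $E(I)$ avoid
the $I$-hubs. A vertex of $G$ lies on fewer than $n/500$ of them. The edges chosen
so far cover at most $28b(I)$ vertices, and $28n/500<d/4$. So we can choose
greedily, keeping all chosen edges disjoint in $G$.

For every other set $I$, select $b(I)$ of its hubs. When all hubs have been
selected, give each one an edge of $E(I)$ whose other end is a vertex of $G$ not
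used for anything else. Only $O(\rho)n$ vertices are ever used, so this is
possible. The edges at selected hubs are pendant in $E^*$, and the other edges
are disjoint. Thus $E^*$ is a forest.

Now form a network with a node of supply $b_i$ for each $i$, and a node for each
port. There are arcs of capacity $1$ from $i$ to the ports of $U_i$, from the
ports of $W_i$ to $i$, and along the edges of $E^*$ from the $A$-side to the
$B$-side. If a set of nodes has positive supply, and $I$ is the set of indices in
it, then the matching chosen for $I$ yields $b(I)$ arc-disjoint paths that leave
the set. By the max-flow min-cut theorem, there is an integral flow meeting all
supplies. Let $M$ consist of the edges of $E^*$ that carry flow.
\end{proof}

The \emph{type} of a vertex consists of its side and of the unordered pair $ij$
of indices of the parts containing its ports, where $i=j$ is allowed. Its
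\emph{charge} is the vector $e_i+e_j\in\mathbb Z^t$ if it lies in $A$, and
$-e_i-e_j$ if it lies in $B$. The total charge of all vertices is
$(b_1,\dots,b_t)$.

Take $\xi$ from Lemma \ref{Lm:Sample} for $\nu$, $\tau$, $1/40$ and
$\theta_0=\eta/2$. There are at most $20$ types. So, by the pigeonhole principle,
we can choose $\rho\ll\sigma\ll\sigma'\ll\xi$ such that no type has between
$\sigma n$ and $\sigma'n$ vertices. A type is \emph{thick} if it has at least
$\sigma'n$ vertices. Two facts follow from Lemma \ref{Lm:Parts}.
\begin{enumerate}
\item[(T1)] Every index occurs in a thick type from $A$ and in a thick type from
$B$, since $|U_i|$, $|W_i|\ge0.4n$.
\item[(T2)] A thick type from $A$ and a thick type from $B$ share an index, since
they are joined by at least $\sigma'^2n^2-n>\rho n^2$ edges of $\Pi$.
\end{enumerate}
The next lemma is the source of the period $4$.

\begin{lemma}\label{Lm:Step}
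There are four thick types, not necessarily distinct, with total charge zero.
\end{lemma}
\begin{proof}
Call a pair \emph{red} if it is a thick type from $A$, and \emph{blue} if it is
one from $B$. We need two red pairs and two blue pairs with the same sum. If some
pair has both colors, use it twice in each color. Assume that there is no such
pair.

Suppose that $11$, say, is red. By (T1) and (T2), $t\ge2$ and all pairs $1j$ with
$j\ne1$ are blue. By (T1) some pair $2k$ is red, and $k\ne1$. Take $11$, $2k$ and
$12$, $1k$. A blue pair of the form $ii$ is treated in the same way.

Otherwise we can assume that $12$ is red and $13$ is blue. A red pair containing
$3$ is $23$ or $34$. A blue pair containing $2$ is $23$ or $24$. If $24$ is blue,
a red pair containing $4$ is $14$ or $34$. Then either $12$, $34$ or $23$, $14$
are red, and we take them with $13$, $24$. If $24$ is not blue, then $23$ is blue
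and $34$ is red. A blue pair containing $4$ meets $12$, so it is $14$. Take $12$,
$34$ and $23$, $14$.
\end{proof}

\begin{theorem}\label{Th:Long}
Let $\eta>0$, let $n$ be large, and let $\dc(G)\ge n/2+1$. If
$\eta n\le\ell\le2n$ and $\ell\equiv2n\pmod4$, then $\ell\notin\spec$ for every
$v$.
\end{theorem}
\begin{proof}
Write $\ell=2n-4j=2\theta n$. We delete $4j$ vertices and find a proper cycle
through all the others.

[How many vertices of each type?] Let $n_T$ be the size of a thick type $T$. We
need integers $x_T$ with sum $4j$ and total charge zero such that
\begin{equation}\label{Eq:Counts}
    0\le x_T\le(1-\eta/4)n_T,\qquad|x_T-(1-\theta)n_T|\le\sigma'n.
\end{equation}
The conditions on the sum and on the charge form a linear system. Taking $j$
copies of the four types in Lemma \ref{Lm:Step} gives an integer solution. If
$4j\le\sigma'^2n$, this solution satisfies \eqref{Eq:Counts}.

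Suppose that $4j>\sigma'^2n$. The numbers $y_T=(1-\theta)n_T$ solve the system up
to an error $O(\sigma)n$. The integer solutions form a translate of a lattice of
full rank in the space of real solutions, and only finitely many coefficient
matrices can occur. Hence there is an integer solution with
$|x_T-y_T|=O(\sigma)n$. Since $y_T\ge\sigma'^3n/2$ and $\theta\ge\eta/2$, it
satisfies \eqref{Eq:Counts}.

[Which vertices?] Take $M$ from Lemma \ref{Lm:Balance}. From each thick type $T$,
delete $x_T$ vertices chosen uniformly at random among those that differ from $v$
and are not on an edge of $M$. Let $X_i$ be the set of ports in $P_i$ that belong
to surviving vertices and are not covered by $M$. The deleted vertices have total
charge zero, so $\Pi[X_i]$ has equal sides.

For a fixed $F\subseteq P_i$, the expectation of $|X_i\cap F|$ is
$\theta|F|+O(\sigma')n$. By Hoeffding's inequality for sampling without
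replacement and Lemma \ref{Lm:Sample}, we can choose the deleted vertices so that
every $\Pi[X_i]$ is a $(\nu/2,2\tau,1/80)$-expander.

[Making one cycle.] By Lemma \ref{Lm:Merge}, every $\Pi[X_i]$ has a perfect
matching. Together with $M$, these matchings use every surviving port exactly
once. So they form disjoint proper cycles of $G$ that cover the $\ell$ surviving
vertices.

For $i=1,\dots,t$ in turn, remove the matching of $\Pi[X_i]$. The cycles that
used it fall into paths, some of which may be single vertices. The ends of these
paths partition $X_i$ into pairs. Lemma \ref{Lm:Merge} gives a new matching that
joins all these paths into one cycle. Vertices that shared a cycle before this
step still do so afterwards.

At the end, for each $i$, all ports of $X_i$ are on one cycle. Every cycle uses
some $X_i$, because $M$ is a forest. By \eqref{Eq:Counts}, every thick type $ik$
has a surviving vertex not on an edge of $M$, so $X_i$ and $X_k$ are on the same
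cycle. By (T1) and (T2), only one cycle is left. It is proper, has length $\ell$,
and contains $v$.
\end{proof}

\section{Main result}

\begin{theorem}\label{Th:Main}
There is $n_0$ such that the following holds for every $n\ge n_0$, every
edge-colored $G=K_{n,n}$ and every vertex $v$.
\begin{enumerate}
\item[(i)] If $\dc(G)\ge(n+3)/2$ then $\spec=\emptyset$.
\item[(ii)] If $n$ is even and $\dc(G)=n/2+1$ then
$\spec\subseteq\{6,10,\dots,2n-2\}$.
\end{enumerate}
Consequently, the least value of $\dc(G)$ that forces proper cycles of all even
lengths through every vertex is $\lfloor n/2\rfloor+2$, and the least value that
forces a proper Hamilton cycle is $\lceil n/2\rceil+1$.
\end{theorem}
\begin{proof}
Take $\eta$ from Theorem \ref{Th:Short}. That theorem covers the lengths up to
$\eta n$ in both parts. Theorem \ref{Th:Long} covers the larger lengths congruent
to $2n$ modulo $4$. This proves (ii).

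Assume that $\dc(G)\ge(n+3)/2$. Delete from each side one vertex other than $v$.
The remaining graph $G'=K_{n-1,n-1}$ has $\dc(G')\ge(n+1)/2=(n-1)/2+1$. Theorem
\ref{Th:Long}, applied to $G'$, covers the lengths above $\eta n$ that are
congruent to $2n-2$ modulo $4$. This proves (i).

For odd $n$, both values in the last sentence equal $(n+3)/2$, and Proposition
\ref{Pr:Space} shows that they cannot be lowered. For even $n$, use Proposition
\ref{Pr:Four} for the first value and Proposition \ref{Pr:Space} for the second.
\end{proof}

\section{Comments and suggestions for future research}

\subsection{Comments}

1) By Proposition \ref{Pr:Four}, the conjecture of \cite{FLZ} fails for $K_{n,n}$
whenever $n\ge4$ is even, and the inclusion in Theorem \ref{Th:Main}(ii) can be an
equality. The conjecture holds for $K_{n,n}$ when $n$ is odd and large. We prove
nothing about $K_{m,n}$ with $m\ne n$, and we have not estimated $n_0$.

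2) Coloring every arc of a digraph by one of its ends is a standard source of
examples; see \cite{FM,Lo}. The digraph in Proposition \ref{Pr:Four} is also the
exception in the theorem of Beineke and Little \cite{BL} on cycle lengths in
Hamiltonian bipartite tournaments.

3) The statements from \cite{BL,FLZ,GHYNC} are quoted from memory. None of the
proofs above depends on them.

\subsection{Suggestions for future research}

1) Let $n$ be even and $\dc(G)=n/2+1$, and suppose that some length is missing.
Must $G$ have four classes $V_0,\dots,V_3$ such that every vertex of $V_i$ is
joined to $V_{i+1}$ in a single color?

2) Decide whether the conjecture of \cite{FLZ} holds when $m\ne n$.

3) Find a proof of Theorem \ref{Th:Main} that covers small $n$.

4) Does \eqref{Eq:Half} alone force a proper Hamilton cycle in $K_{n,n}$? Lemma
\ref{Lm:Ports} is the only step of Section 4 that uses more.

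\end{document}
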